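# Flagged Schur polynomials that are Demazure characters: skew shapes, arbitrary bounds, and all Kac–Moody types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proctor and Willis classified the coincidences between key polynomials and generating functions of row-bounded tableaux of straight shape. We extend the classification to all skew shapes and all order ideals of tableaux, and we determine which key polynomials are flagged skew Schur polynomials. We also prove the analogue of their theorem for every symmetrizable Kac–Moody algebra, where 312-avoidance becomes a fibre bundle condition on Schubert varieties. Finally, we settle their problem on accidental equalities and show that the deformation they asked for cannot preserve dimensions.

## 1. Previously known results

Fix $n$, and write $[t]=\{1,\dots,t\}$. Let $D$ be a skew shape in English notation. Let $\mathcal T(D)$ be the lattice of semistandard tableaux of shape $D$ with entries in $[n]$, ordered entrywise, and put ${\downarrow}Q=\{T:T\le Q\}$. For a nonempty order ideal $I\subseteq\mathcal T(D)$, call
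$$s_I=\sum_{T\in I}x^{\operatorname{wt}T}$$
an *ideal sum*. If $I$ is defined by an upper bound $\beta_i$ on each row $i$, then $I$ is principal and $s_I$ is a *row bound sum*. If the $\beta_i$ also weakly increase, $s_I$ is a *flagged skew Schur polynomial*.

Let $\kappa_\theta$ be the key polynomial of $\theta\in\mathbb N^n$. We say that $\theta$ *contains* $102$ if $\theta_q<\theta_p<\theta_r$ for some $p<q<r$. It *contains* $021$ if $\theta_p<\theta_r<\theta_q$ for some $p<q<r$. For $\theta=\pi\lambda$ with $\lambda$ a partition, avoiding $102$ is the $\lambda$-312-avoidance of $\pi$ in [PW1].

The strongest classification I know is the following. It builds on [RSh], [PS, Theorem 14.1] and [PW2].

**Theorem PW** [PW1, Theorems 9.1, 10.2, 10.3]. *Restrict to straight shapes. Then $\kappa_\theta$ is a row bound sum if and only if it is a flagged Schur polynomial, if and only if $\theta$ avoids $102$. The row bounds that occur are those with "gapless core". Each coincidence comes from an equality of sets of tableaux.*

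For skew shapes with weakly increasing bounds, Reiner and Shimozono gave a positive expansion in key polynomials [RSh, Theorem 20], which was lifted to crystals in [KRSV]. Their Theorems 23 and 25 concern coincidences. For these I follow the account in [PW1, §12], which gives a counterexample to the criterion of Theorem 25 and treats only straight shapes. The skew problem without bounds was solved by van Willigenburg [vW].

In other types, Kouno [Ko] determined when *every* component of a tensor product of two Demazure crystals is a Demazure crystal. See also [ADG] and, for Kac–Moody algebras, [Se]. For the top component alone, [ADG, Theorem 9.2] gives a sufficient condition.

## 2. New results

For $X\subseteq Y\subseteq[n]$, we say that the pair $(X,Y)$ *avoids* a word if that word is not a subsequence of $1_X+1_Y\in\{0,1,2\}^n$. The pair is *separated* if it avoids $02$. Equivalently, $X\subseteq[t]\subseteq Y$ for some $t\ge0$. A separated pair avoids both $102$ and $021$.

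Two columns of $D$ are *top-aligned* if they start in the same row, *bottom-aligned* if they end in the same row, and *aligned* if either holds.

Call $Q\in\mathcal T(D)$ **admissible** if its columns, viewed as sets, form a chain under inclusion, and every pair of columns

- avoids $102$ if the columns are top-aligned,
- avoids $021$ if they are bottom-aligned,
- is separated if they are not aligned.

**Theorem A.** *Let $D$ be any skew shape and $I$ any nonempty order ideal of $\mathcal T(D)$. Then $s_I$ is a key polynomial if and only if $I={\downarrow}Q$ with $Q$ admissible. In that case $s_I=\kappa_{\operatorname{wt}Q}$, and $I$ is itself a Demazure crystal.*

For example, the shape $(2,2)/(1)$ with flag $(1,3)$ gives $\kappa_{(1,0,2)}$, which no straight shape gives.

Cut $\theta$ at every place where all entries to the left are at least all entries to the right. Call the pieces the *blocks* of $\theta$.

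**Theorem B.**

(a) *$\kappa_\theta$ is an ideal sum on some skew shape if and only if each block of $\theta$ avoids $102$ or avoids $021$.*

(b) *The following are equivalent:*

1. *$\kappa_\theta$ is a flagged skew Schur polynomial.*
2. *$\kappa_\theta$ is a row bound sum on some skew shape.*
3. *Every block after the first avoids $102$, and the first block either avoids $102$ or becomes weakly increasing when its minimal entries are deleted.*

Now let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with Weyl group $W$ and simple roots $\alpha_i$. Write $B_w(\lambda)\subseteq B(\lambda)$ for Demazure crystals and $W_\lambda$ for the stabilizer of $\lambda$. For a set $J$ of nodes, $w^J$ denotes the shortest element of $wW_J$. The greatest element of $W_J$ below $w$ in Bruhat order is denoted $w|_J$.

Fix dominant integral weights $\lambda_1,\dots,\lambda_m$. Put $\mu_j=\lambda_1+\dots+\lambda_j$, $\lambda=\mu_m$, and $J_j=\{i:\langle\mu_j,\alpha_i^\vee\rangle=0\}$. Identify $B(\lambda)$ with the top component of $B(\lambda_1)\otimes\dots\otimes B(\lambda_m)$, using Kashiwara's convention. For $\mathbf w\in W^m$ define
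$$F(\mathbf w)=B(\lambda)\cap\big(B_{w_1}(\lambda_1)\otimes\dots\otimes B_{w_m}(\lambda_m)\big).$$
Every row bound set of straight shape has this form, with one factor for each column. Define
$$g_1=w_1,\qquad g_j=(g_{j-1})^{J_{j-1}}\cdot\big(w_j|_{J_{j-1}}\big).$$

**Theorem C.**

(a) *$F(\mathbf w)\subseteq B_{g_m}(\lambda)$.*

(b) *The character of $F(\mathbf w)$ is a Demazure character if and only if $F(\mathbf w)=B_{g_m}(\lambda)$, if and only if $g_jW_{\lambda_j}\le w_jW_{\lambda_j}$ for all $j$.*

(c) *Let $w\in W$. Then $\operatorname{ch}B_w(\lambda)=\operatorname{ch}F(\mathbf w)$ for some $\mathbf w$ if and only if $B_w(\lambda)=F(w,\dots,w)$, if and only if the following holds for $2\le j\le m$.*

> $(\mathrm{BP}_j)$ *Put $J=J_{j-1}$ and write $w=yz$ with $y=w^J$. Then $\langle z\lambda_j,\alpha_i^\vee\rangle\le0$ for every $i\in J$ with $s_i\le y$.*

Condition $(\mathrm{BP}_j)$ is the Billey–Postnikov condition. By Richmond and Slofstra [RSl, Theorem 3.3, Proposition 4.2], it says that the Schubert variety of $w$ in $G/P_{J_j}$ is a fibre bundle over its image in $G/P_{J_{j-1}}$. The sufficient condition of [ADG] is the case $m=2$, $J_1=J_2$, $w_1\le w_2$.

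For the last theorem, let $\lambda$ be a partition with at most $n$ parts. Let $q_1<\dots<q_r$ be its column lengths less than $n$, and set $q_0=0$, $q_{r+1}=n$. Let $UI_\lambda$ be the set of $\beta\in[n]^n$ that satisfy $\beta_i\ge i$ and strictly increase on each interval $(q_{h-1},q_h]$.

These tuples index the row bound sets $\mathcal S_\lambda(\beta)$ without repetition, and $\beta$ lists the row ends of the largest tableau in $\mathcal S_\lambda(\beta)$ [PW1, Propositions 8.3, 8.4]. The Demazure sets $\mathcal D_\lambda(\pi)=B_\pi(\lambda)$ of [LS] are indexed by the set $S_n^\lambda$ of permutations increasing on the same intervals.

Define a bijection $\widehat\Pi:UI_\lambda\to S_n^\lambda$, $\beta\mapsto\pi$, recursively. For $q_{h-1}<i\le q_h$, let $\pi_i$ be the $(\beta_i-q_{h-1})$-th smallest element of $[n]\setminus\pi[q_{h-1}]$.

**Theorem D.**

(a) *If $Q,Q'$ have straight shapes and $s_{\downarrow Q}=s_{\downarrow Q'}$, then $Q=Q'$.*

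(b) *We have $\mathcal S_\lambda(\beta)\subseteq\mathcal D_\lambda(\widehat\Pi\beta)$, with equality exactly when $\mathcal S_\lambda(\beta)$ is a Demazure set. If $r\ge2$, then $\sum_\beta|\mathcal S_\lambda(\beta)|<\sum_\pi|\mathcal D_\lambda(\pi)|$.*

Part (a) shows that the accidental equalities sought in [PW1, Problem 10.5] do not exist. Problem 12.1 of [PW1] asks for a deformation carrying the Demazure characters of shape $\lambda$ bijectively to the row bound sums. By (b), no such deformation preserves dimensions when $r\ge2$. When $r\le1$ the two families already coincide.

## 3. Proof of Theorem C

### 3.1 Standard facts

Let $s_i*w$ be the longer of $w$ and $s_iw$. We use the following facts from [Ka] and [Li].

- **(K1)** $B_e(\lambda)=\{u_\lambda\}$, and $\bigcup_{k\ge0}f_i^kB_w(\lambda)\setminus\{0\}=B_{s_i*w}(\lambda)$.
- **(K2)** $B_w(\lambda)$ meets each $i$-string in the empty set, in its top element, or in the whole string. In particular it is closed under the $e_i$.
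- **(K3)** $B(\lambda)$ has a unique element $u_{v\lambda}$ of weight $v\lambda$, and
$$u_{v\lambda}\in B_w(\lambda)\iff B_v(\lambda)\subseteq B_w(\lambda)\iff vW_\lambda\le wW_\lambda.$$
If $s_iv>v$, then $u_{v\lambda}$ and $u_{s_iv\lambda}$ are the top and bottom of an $i$-string.

The operator $f_i$ acts on the first factor of $b\otimes b'$ if $\varphi_i(b)>\varepsilon_i(b')$, and on the second otherwise. Also $e_i(b\otimes b')=0$ if and only if $\varepsilon_i(b)=0$ and $\varepsilon_i(b')\le\varphi_i(b)$. Hence
$$u_{v(\mu+\lambda)}=u_{v\mu}\otimes u_{v\lambda},\qquad B_w(\mu+\lambda)\subseteq B_w(\mu)\otimes B_w(\lambda),\qquad B(\mu)\otimes u_\lambda\subseteq B(\mu+\lambda).\tag{1}$$
These follow respectively from weight multiplicity one, from (K1), and from $e_i(b\otimes u_\lambda)=e_ib\otimes u_\lambda$.

By the subword property, $w|_J$ is the $*$-product of the letters from $J$ in any reduced word for $w$. So (K1) gives
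$$B_{w|_J}(\lambda)=\Big\{b\in B_w(\lambda):\lambda-\operatorname{wt}b\in\textstyle\sum_{i\in J}\mathbb N\alpha_i\Big\}.\tag{2}$$

### 3.2 Two factors

**Proposition 3.1.** *Let $\mu,\lambda$ be dominant and $v,w\in W$. Put $J=\{i:\langle\mu,\alpha_i^\vee\rangle=0\}$, $y=v^J$, $z=w|_J$, and*
$$F=B(\mu+\lambda)\cap\big(B_v(\mu)\otimes B_w(\lambda)\big).$$
*Then $F\subseteq B_{yz}(\mu+\lambda)$. If $yzW_\lambda\le wW_\lambda$, equality holds. Otherwise $F$ is not of the form $B_g(\mu+\lambda)$.*

*Proof.* Take a reduced word $y=s_{i_\ell}\cdots s_{i_1}$ and put $y_k=s_{i_k}\cdots s_{i_1}$. Each $y_k$ is shortest in $y_kW_J$, so $y_kz$ has length $k+\ell(z)$. Note that $B_v(\mu)=B_y(\mu)$.

*Containment.* We show by induction on $k$ that if $b\otimes b'\in F$ and $b\in B_{y_k}(\mu)$, then $b\otimes b'\in B_{y_kz}(\mu+\lambda)$.

Let $k=0$. Then $u_\mu\otimes b'$ is obtained from $u_\mu\otimes u_\lambda$ by operators $f_i$ that all act on the second factor. Suppose one of them has $i\notin J$, and take the first such. Just before it is applied, the second factor has $\varepsilon_i=0$ for weight reasons, while $\varphi_i(u_\mu)>0$. So it acts on the first factor, a contradiction.

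Thus $b'\in B_z(\lambda)$ by (2). For $i\in J$, the operator $f_i$ acts on the second factor of any $u_\mu\otimes b''$. Therefore $u_\mu\otimes B_z(\lambda)=B_z(\mu+\lambda)$, which settles $k=0$.

Let $k>0$ and $i=i_k$. The top $b_0\otimes b_0'$ of the $i$-string through $b\otimes b'$ lies in $F$ by (K2). Here $b_0$ is the top of the $i$-string through $b$, so $b_0\in B_{y_{k-1}}(\mu)$ by (K1) and (K2). By induction $b_0\otimes b_0'\in B_{y_{k-1}z}(\mu+\lambda)$, and (K1) finishes the step.

*Equality.* If $yzW_\lambda\le wW_\lambda$, then (1) and (K3) give $B_{yz}(\mu+\lambda)\subseteq F$.

*Necessity.* As in [ADG], we use the string property. Suppose $F=B_g(\mu+\lambda)$. We show that $b_k=u_{y_k\mu}\otimes u_{y_kz\lambda}$ lies in $F$ for all $k$. This holds for $k=0$ because $z\le w$.

Suppose $b_{k-1}\in F$ and put $i=i_k$. By (K3) we have $\varepsilon_i(u_{y_{k-1}z\lambda})=0$. Also $\varphi_i(u_{y_{k-1}\mu})>0$, because $y_k\mu\ne y_{k-1}\mu$. Hence
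$$f_ib_{k-1}=f_iu_{y_{k-1}\mu}\otimes u_{y_{k-1}z\lambda}\in F.$$
By (K2), $F$ contains this whole $i$-string, including its bottom $b_k$.

Taking $k=\ell$ gives $u_{yz\lambda}\in B_w(\lambda)$, that is, $yzW_\lambda\le wW_\lambda$. ∎

### 3.3 Any number of factors

Let $F_j=F(w_1,\dots,w_j)\subseteq B(\mu_j)$. Then
$$F_j=B(\mu_j)\cap\big(F_{j-1}\otimes B_{w_j}(\lambda_j)\big).$$
Induction with Proposition 3.1 proves (a). It also shows that the inequalities in (b) imply $F_j=B_{g_j}(\mu_j)$ for all $j$.

Conversely, suppose $\operatorname{ch}F_m=\operatorname{ch}B_g(\lambda')$. We use the extremal weight argument of [PW1, Theorem 10.3]. Comparing highest weights gives $\lambda'=\lambda$, and then $u_{g\lambda}\in F_m$. By (1) and (K3), $B_g(\lambda_j)\subseteq B_{w_j}(\lambda_j)$ for all $j$. So $B_g(\mu_j)\subseteq F_j$ for all $j$, and
$$B_g(\lambda)\subseteq F(g,\dots,g)\subseteq F_m.$$
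The outer sets have the same finite size, so all three are equal.

If $b\in F_j$, then $b\otimes u_{\lambda_{j+1}}\otimes\dots\otimes u_{\lambda_m}$ lies in $F_m=B_g(\lambda)$. So $b\in B_g(\mu_j)$ by (1). Thus $F_j=B_g(\mu_j)$ for every $j$. Proposition 3.1 now gives, inductively, $g_jW_{\lambda_j}\le w_jW_{\lambda_j}$ and $F_j=B_{g_j}(\mu_j)$. This proves (b).

The same argument shows that the first two conditions in (c) are equivalent, and that they hold if and only if
$$B_w(\mu_j)=B(\mu_j)\cap\big(B_w(\mu_{j-1})\otimes B_w(\lambda_j)\big)\qquad(2\le j\le m).\tag{3}$$

Fix $j$, write $w=yz$ as in $(\mathrm{BP}_j)$, and put $\bar z=w|_J$. Then $z\le\bar z$ and $w\le y\bar z$. So the inequality $y\bar zW_{\lambda_j}\le wW_{\lambda_j}$ is equivalent to $\bar z\lambda_j=z\lambda_j$, and it implies $y\bar z\mu_j=w\mu_j$. By Proposition 3.1, (3) holds for $j$ if and only if $\bar z\lambda_j=z\lambda_j$.

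The element $\bar z$ is obtained from $z$ by left $*$-multiplications by the letters from $J$ in a reduced word for $y$. If $(\mathrm{BP}_j)$ holds, none of these changes $z\lambda_j$. If it fails at $i$, then $zW_{\lambda_j}<s_izW_{\lambda_j}\le\bar zW_{\lambda_j}$. This proves (c). ∎

## 4. Proof of Theorem A

### 4.1 Reduction to two conditions

We may assume that $D$ is nonempty. Number its nonempty columns $1,\dots,m$ **from right to left**, and let their lengths be $c_1,\dots,c_m$. We use two properties of skew shapes.

- No column extends strictly beyond another at both ends.
- Aligned columns $j<k$ are top-aligned exactly when $c_j\le c_k$, and bottom-aligned exactly when $c_j\ge c_k$.

Let $\omega_c=1_{[c]}$. The $\mathfrak{gl}_n$-crystal $B(\omega_c)$ consists of the $c$-subsets of $[n]$. The operator $e_d$ replaces $d+1$ by $d$ when possible, and $B_w(\omega_c)=\{A:A\le w[c]\}$. Listing columns identifies $\mathcal T(D)$ with a union of components of $B(\omega_{c_1})\otimes\dots\otimes B(\omega_{c_m})$. With $\nu=\sum_j\omega_{c_j}$, we have $\operatorname{ch}B_w(\nu)=\kappa_{w\nu}$. See [BS] for these facts.

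Put $Q_w=(w[c_1],\dots,w[c_m])=u_{w\nu}$. Since $Q_e$ is the least tableau, $B(\nu)\subseteq\mathcal T(D)$. The $Q_w$ are exactly the fillings whose columns form a chain of sets, so all such fillings are semistandard. We have
$$B_w(\nu)\ \subseteq\ F(w,\dots,w)=B(\nu)\cap{\downarrow}Q_w\ \subseteq\ {\downarrow}Q_w.\tag{4}$$

Suppose $s_I=\kappa_\theta$. Comparing highest weights gives $\theta=w\nu$ for some $w$. The only tableau of this weight is $Q_w$, so ${\downarrow}Q_w\subseteq I$. Counting gives $I={\downarrow}Q_w=B_w(\nu)$. It remains to prove that both inclusions in (4) are equalities if and only if $Q_w$ is admissible.

The set ${\downarrow}Q_w$ is closed under the $e_d$. So the second inclusion is an equality if and only if the following holds.

> **(H)** $Q_e$ is the only highest weight element of ${\downarrow}Q_w$.

We test for highest weight as follows. A prefix of a highest weight element is highest weight, and appending a column $[c]$ preserves this property. The element $([c_1],\dots,[c_{k-1}],A)$ is highest weight if and only if every $d\ge1$ with $d\notin A$ and $d+1\in A$ belongs to $\{c_1,\dots,c_{k-1}\}$.

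For a given $k$, put $c=c_k$. In the set $\{0,c_1,\dots,c_{k-1},n\}$, let $a$ be the largest element $\le c$ and $b$ the smallest element $\ge c$. Either $a=c=b$ or $a<c<b$. Put
$$X=w[a]\ \subseteq\ Y=w[c]\ \subseteq\ Z=w[b].$$
We claim that the first inclusion in (4) is an equality if and only if the following holds for all $k$.

> **(P$_k$)** If $p\in Y\setminus X$, $q\in Z\setminus Y$ and $p<q$, then $(X\cup\{p\},\,Z\setminus\{q\})$ is separated.

Condition (P$_1$) is trivial. By Theorem C(c), it suffices to identify (P$_k$) with $(\mathrm{BP}_k)$ for $k\ge2$. Both hold trivially when $a=c=b$.

Otherwise write $w=yz$ as in $(\mathrm{BP}_k)$. Then $y[a]=X$, and $y$ lists $Z\setminus X$ increasingly on $(a,b]$. Recall that $s_t\le y$ if and only if $y[t]\ne[t]$. So $(\mathrm{BP}_k)$ says that $y[t]=[t]$ whenever $a<t<b$, $y(t)\in Y$ and $y(t+1)\notin Y$.

Assume this. Given $p<q$ as in (P$_k$), there is such a $t$ with $p\le y(t)<y(t+1)\le q$, and $[t]=y[t]$ separates the pair. Conversely, apply (P$_k$) to $p=y(t)$ and $q=y(t+1)$. The separating initial segment must equal $y[t]$. This proves the claim.

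### 4.2 Admissibility implies (H) and (P$_k$)

Let $Q_w$ be admissible.

*Condition (H).* Suppose $(A_1,\dots,A_m)\in{\downarrow}Q_w$ is highest weight, and $k$ is least with $A_k\ne[c_k]$. Choose $d\ge1$ with $d\notin A_k$ and $d+1\in A_k$. Then $d=c_j$ and $A_j=[d]$ for some $j<k$.

- If columns $j,k$ are top-aligned, the row inequalities give $[d]\subseteq A_k$.
- If they are bottom-aligned, the row inequalities give $A_k\subseteq[d]$.
- Otherwise separation gives $[d]\subseteq w[c_k]$ or $w[c_k]\subseteq[d]$. The same inclusion then holds for $A_k\le w[c_k]$.

Each case contradicts the choice of $d$.

*Condition (P$_k$).* Assume $a<c<b$. If $(X,Y)$ is not separated, some column $j<k$ of length $a$ is top-aligned with column $k$. So $(X,Y)$ avoids $102$ in all cases. If $(Y,Z)$ is not separated, some column $j'<k$ of length $b$ is bottom-aligned with column $k$. So $(Y,Z)$ avoids $021$ in all cases.

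The two pairs cannot both be unseparated, since column $j'$ would then extend strictly beyond column $j$ at both ends. Hence $(X,Z)$ is separated.

Take $p<q$ as in (P$_k$). Avoidance of $102$ shows that all elements of $X$ are less than $q$. Avoidance of $021$ shows that all elements outside $Z$ exceed $p$. Together with the separation of $(X,Z)$, this is (P$_k$).

### 4.3 (H) and (P$_k$) imply admissibility

Assume (H) and all (P$_k$). We prove three statements for each $k$.

**(i)** *If $(X,Y)$ is not separated, then $c_{k-1}=a$ and columns $k-1,k$ are top-aligned.*

Here $a\in\{c_1,\dots,c_{k-1}\}$ and $X\ne[a]$. Suppose $[a]\subseteq Y$. Choose $p\in[a]\setminus X$. Then $a<c<b$, and $q=\min(Z\setminus Y)$ exceeds $p$. The initial segment supplied by (P$_k$) lies between $X$ and $Y$, a contradiction.

So $[a]\not\subseteq Y$, and therefore $E=[c+1]\setminus\{a\}$ satisfies $E\le Y$. Replace column $k$ of $Q_e$ by $E$. The result is highest weight, so by (H) it is not semistandard. Thus some entry of $E$ exceeds its right neighbour.

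The $i$-th entry of $E$ is $i$ for $i<a$ and $i+1$ for $i\ge a$. Its right neighbour, if any, is $i+\delta$, where column $k-1$ starts $\delta\ge0$ rows above column $k$. Hence $\delta=0$ and $a\le c_{k-1}\le c$. This forces $c_{k-1}=a$.

**(ii)** *If $(Y,Z)$ is not separated, then $c_{k-1}=b$ and columns $k-1,k$ are bottom-aligned.*

Here $b\in\{c_1,\dots,c_{k-1}\}$ and $Z\ne[b]$. Suppose $Y\subseteq[b]$. Choose $q\in Z\setminus[b]$. Then $a<c<b$, and $p=\max(Y\setminus X)$ is less than $q$. The initial segment supplied by (P$_k$) lies between $Y$ and $Z$, a contradiction.

So $E=[c-1]\cup\{b+1\}$ satisfies $E\le Y$. As in (i), putting $E$ into column $k$ of $Q_e$ violates a row inequality. Only the bottom entry has changed. Hence columns $k-1,k$ are bottom-aligned and $c\le c_{k-1}\le b$. This forces $c_{k-1}=b$.

**(iii)** *$(X,Y)$ avoids $102$, and $(Y,Z)$ avoids $021$.*

We may assume $a<c<b$. By (i) and (ii), at least one of the two pairs is separated.

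Suppose $p<q<r$ is an occurrence of $102$ in $(X,Y)$. Then $(Y,Z)$ is separated, so $q\in Z$. Since $r\in X$, condition (P$_k$) gives $r<q$, a contradiction.

Suppose $r<p<q$ is an occurrence of $021$ in $(Y,Z)$. Then $(X,Y)$ is separated, so $p\notin X$. Since $r\notin Z$, condition (P$_k$) gives $p<r$, a contradiction.

**Conclusion.** We check admissibility for columns $j<k$ by induction on $k$. Put $V=w[c_j]$. A separated pair satisfies all the requirements, so assume that the pair formed by $V$ and $Y$ is not separated.

Suppose $c_j\le c$. Then $V\subseteq X\subseteq Y$, and neither $(V,X)$ nor $(X,Y)$ is separated. By (i), column $k-1$ has set $X$ and is top-aligned with column $k$. By induction, or trivially if $j=k-1$, columns $j,k-1$ are top-aligned and $(V,X)$ avoids $102$. So columns $j,k$ are top-aligned.

An occurrence $p<q<r$ of $102$ in $(V,Y)$ would be one in $(V,X)$ if $p\in X$, and one in $(X,Y)$ otherwise. So there is none.

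Suppose $c_j\ge c$. Then $Y\subseteq Z\subseteq V$. In the same way, (ii) and induction show that columns $j,k$ are bottom-aligned and that $(Z,V)$ avoids $021$. An occurrence $p<q<r$ of $021$ in $(Y,V)$ would be one in $(Y,Z)$ if $r\in Z$, and one in $(Z,V)$ otherwise. So there is none. ∎

## 5. Proof of Theorem B, and enumeration

Put $L_s=\{i:\theta_i\ge s\}$ for $1\le s\le\max\theta$. By Theorem A, $s_I=\kappa_\theta$ if and only if $I={\downarrow}Q$ for an admissible $Q$ whose columns are the $L_s$ in some order. In this section we label those columns by $s$.

**Part (a), necessity.** Let $\gamma$ be a block with minimum $a$ and maximum $b$. We may assume $b\ge a+2$, since otherwise $\gamma$ avoids both patterns.

Let $a<s<b$. Some entry $<s$ of $\gamma$ precedes some entry $>s$, for otherwise we could cut $\gamma$ after its last entry $>s$. So $(L_{s+1},L_s)$ is not separated, and columns $s+1,s$ are aligned.

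The row sets of columns $b,b-1,\dots,a+1$ therefore form an increasing chain. Its two extreme members share a top or a bottom. Hence these columns are all top-aligned or all bottom-aligned.

An occurrence of $102$ or $021$ in $\gamma$ with median value $s$ is an occurrence of the same word in $(L_{s+1},L_s)$. So $\gamma$ avoids $102$ in the top-aligned case and $021$ in the bottom-aligned case.

**Part (a), sufficiency.** Let the blocks $\gamma^1,\dots,\gamma^\ell$ end at positions $t_1<\dots<t_\ell$ and have maxima $b_1\ge\dots\ge b_\ell$. Set $t_0=b_{\ell+1}=0$. For $b_{i+1}<s\le b_i$ we have $[t_{i-1}]\subseteq L_s\subseteq[t_i]$.

Assemble these columns into one piece, top-aligned if $\gamma^i$ avoids $102$ and bottom-aligned otherwise. Place the pieces from southwest to northeast, with no common rows or columns. Columns in different pieces form separated pairs.

For two columns of the $i$-th piece, the associated word consists of some $2$s, then the image of $\gamma^i$ under a weakly increasing map, then some $0$s. Neither $102$ nor $021$ begins with $2$ or ends with $0$. So any occurrence of either word comes from an occurrence in $\gamma^i$. The tableau is therefore admissible.

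**Part (b).** The implication $1\Rightarrow2$ is trivial.

$2\Rightarrow3$. Let $\gamma$ be a block containing $102$, with minimum $a$ and maximum $b$. By the proof of (a), columns $a+1,\dots,b$ are bottom-aligned.

Let $s$ be a value of $\gamma$ with $a<s<b$, and put $X=L_{s+1}\subsetneq Y=L_s$. Columns lying between columns $s+1$ and $s$ have the same bottom and intermediate length. No column has length strictly between $|X|$ and $|Y|$. So $Q$ has two adjacent bottom-aligned columns, with $X$ on the left and $Y$ on the right.

Suppose some $q\in Y\setminus X$ exceeds $\min X$. Let $p$ be the largest element of $X$ below $q$, so that $p+1\notin X$. The set $Y$ has more elements exceeding $p$ than $X$ has. Hence the right neighbour of $p$ exceeds $p$. Replacing $p$ by $p+1$ gives a larger tableau with the same row maxima, contradicting the maximality of $Q$.

Thus every entry $s$ of $\theta$ precedes every entry $>s$. At least one such $s$ exists, so $\gamma$ is the first block. Moreover its entries greater than $a$ weakly increase.

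$3\Rightarrow1$. An occurrence of $102$ cannot cross a cut. So if all blocks avoid $102$, Theorem PW applies.

Otherwise let the first block have length $t$, minimum $a$ and maximum $b$. Replacing this block by $(a,\dots,a)$ gives a composition avoiding $102$. By Theorems PW and A, the straight tableau $Q'$ with columns $L_1,\dots,L_a$ is admissible and is the largest tableau for some flag $\phi$. If $a=0$, omit $Q'$.

Every column of $Q'$ begins with $1,\dots,t$. So we may replace each of $\phi_1,\dots,\phi_t$ by $t$. The bounds still weakly increase and define the same set of tableaux.

Let $Q''$ have bottom-aligned columns $L_b,\dots,L_{a+1}$ from left to right. Each is a final segment of $L_{a+1}\subseteq[t]$. Hence the rows of $Q''$ are constant and its pairs of columns avoid $021$. Bound each row by its constant value.

Place $Q''$ northeast of $Q'$, with no common rows or columns. The combined bounds weakly increase. The largest tableau is admissible, because $[t]$ separates the columns of $Q''$ from those of $Q'$. ∎

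Let the distinct values of $\lambda=(\lambda_1,\dots,\lambda_n)$, largest first, have multiplicities $p_1,\dots,p_{r+1}$. Put $q_h=p_1+\dots+p_h$. The parabolic Catalan number $C(p_1,\dots,p_{r+1})$ counts the rearrangements of $\lambda$ that avoid $102$. We allow zero multiplicities in this notation.

**Corollary 5.1.**

(a) *The number of rearrangements $\theta$ of $\lambda$ for which $\kappa_\theta$ is a flagged skew Schur polynomial is*
$$C(p_1,\dots,p_{r+1})+\sum_{h=3}^{r+1}\sum_{k=1}^{p_h}\left[\binom{q_{h-1}+k-1}{k}-1\right]C(p_h-k,p_{h+1},\dots,p_{r+1}).$$

(b) *If $\lambda_1>\dots>\lambda_n$, then $\kappa_{w\lambda}$ is an ideal sum if and only if $w$ avoids $2413$, $3142$, $3412$ and $4231$. These permutations have generating function $\big(\sqrt{1-4x}+\frac{x}{1-x}\big)^{-1}$.*

*Proof.* (a) The first term counts the $\theta$ avoiding $102$. For any other $\theta$ allowed by Theorem B(b), the first block is a shuffle of two sequences: $k$ copies of the $h$-th value, where $h\ge3$, and all $q_{h-1}$ larger entries in increasing order.

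Such a shuffle is a block containing $102$ exactly when it does not end in its minimum and is not weakly increasing. The bracket counts these shuffles. The remaining entries form any arrangement avoiding $102$.

(b) The blocks of $w\lambda$ correspond to the indecomposable direct summands of $w$. The patterns $102$ and $021$ correspond to $312$ and $231$. Each of the four listed permutations is indecomposable and contains both $312$ and $231$. This proves necessity.

Conversely, an indecomposable permutation of length $>1$ avoiding $2413$ and $3142$ is a skew sum $\sigma\ominus\tau$ [BBL]. Avoiding $3412$ forces $\sigma$ or $\tau$ to be decreasing. If $\tau$ is decreasing, any $312$ lies in $\sigma$ and extends to a $4231$. If $\sigma$ is decreasing, any $231$ lies in $\tau$ and extends to a $4231$. So each summand avoids $312$ or avoids $231$.

A $312$-avoiding permutation of length $k$ is indecomposable exactly when it ends in $1$. A $231$-avoiding one is indecomposable exactly when it begins with $k$. Each family is counted by the Catalan number $C_{k-1}$, and only the decreasing permutation lies in both. The generating function is therefore $\big(1-\sum_{k\ge1}(2C_{k-1}-1)x^k\big)^{-1}$. ∎

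For $\lambda$ with distinct parts, the counts are as follows.

| $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Flagged Schur polynomials [PW1] | 2 | 5 | 14 | 42 | 132 |
| Flagged skew Schur polynomials | 2 | 6 | 17 | 49 | 148 |
| Ideal sums on skew shapes | 2 | 6 | 20 | 68 | 234 |

## 6. Proof of Theorem D

**Part (a).** We recover $Q$ from $s_{\downarrow Q}$ by induction on $n$. The weight of $Q$ is the unique exponent $\theta$ in $s_{\downarrow Q}$ that maximizes $\sum_i i\theta_i$. This settles $n=1$.

The terms of highest degree in $x_1$ come from the tableaux whose first row consists of $1$s. Their remaining rows form an arbitrary tableau with entries in $\{2,\dots,n\}$ that is bounded by $\bar Q$, the tableau $Q$ without its first row.

So the leading coefficient in $x_1$ is the ideal sum of $\bar Q$ in the variables $x_2,\dots,x_n$. By induction it determines $\bar Q$. Then $\operatorname{wt}Q-\operatorname{wt}\bar Q$ determines the first row.

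**Part (b).** We may assume $\lambda\ne0$. Let $A_1,\dots,A_m$ be the columns of the largest tableau of $\mathcal S_\lambda(\beta)$, from right to left. Let $c_j=|A_j|$, and choose $w_j$ with $w_j[c_j]=A_j$. Since $\mathcal T(\lambda)=B(\lambda)$, we have $\mathcal S_\lambda(\beta)=F(\mathbf w)$.

Put $\pi=\widehat\Pi\beta$. We show by induction on $j$ that $g_j[c_k]=\pi[c_k]$ for all $k\le j$. For $j=1$, both sets equal $\{\beta_1,\dots,\beta_{q_1}\}$.

For $j>1$, write $g_j=yz$, where $J=J_{j-1}$, $y=(g_{j-1})^J$ and $z=w_j|_J$. Since $g_j\in g_{j-1}W_J$, the sets with $k<j$ are unchanged. So we may assume $c_{j-1}=q_{h-1}$ and $c_j=q_h$.

By (2), $z[q_h]$ is the largest column $\le A_j$ that contains $[q_{h-1}]$. That column is
$$[q_{h-1}]\cup\{\beta_i:q_{h-1}<i\le q_h\}.$$
The permutation $y$ maps $[q_{h-1}]$ onto $\pi[q_{h-1}]$ and increases on $(q_{h-1},n]$. Hence $yz[q_h]=\pi[q_h]$, which completes the induction.

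Thus $B_{g_m}(\lambda)=\mathcal D_\lambda(\pi)$. The inclusion and the criterion for equality now follow from Theorem C(a) and (b).

If $r\ge2$, some rearrangement of $\lambda$ contains $102$. By Theorem PW, its Demazure set is not a row bound set. Since $\widehat\Pi$ is a bijection, at least one of the inclusions is strict. Summing over $\beta$ gives the stated inequality. ∎
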